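\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\dx}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\HS}{\mathsf{HS}}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{A mobility edge for a randomly broken $\delta$-interaction}
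\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider an attractive $\delta$-interaction of constant strength on a broken line whose two arms are broken again, at short regular intervals, with independent random angles. Almost surely, the spectrum is pure point at all negative energies, with dynamical localization, and purely absolutely continuous at all positive energies. The same transition occurs on a line with a single corner when the coupling is random.
\end{abstract}

\section{Motivation and results}

\subsection{Motivation}

\subsubsection{Why break the line at random?}
An attractive $\delta$-interaction of strength $\alpha$ on a planar curve describes a wire from which the particle can tunnel. Bending the wire creates eigenvalues below $-\alpha^2/4$ \cite{EI}. For the broken line
\[\Sigma_\theta=\{(|s|\cos\theta,s\sin\theta):s\in\R\},\]
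Duch\^ene and Raymond \cite{DR} counted these eigenvalues and located the lowest ones as $\theta\to0$. However sharp it is, one corner leaves the wire conducting in the range $(-\alpha^2/4,0)$. What remains of this range when there are infinitely many corners, chosen at random? A particle of negative energy cannot leave the wire, so one expects one-dimensional Anderson localization. A particle of positive energy should escape into the plane. Exner has asked in his surveys and lectures whether disorder, either in the shape or in the coupling, does make the whole negative spectrum pure point; we refer to \cite{Ex08,Ex18} for the subject and its open problems. The purpose of this paper is to establish this picture, at all energies, for a model of each kind.

The closest earlier results concern random surface potentials. On the discrete half-plane, the two regimes were obtained by Jak\v si\'c and Molchanov \cite{JM} and by Jak\v si\'c and Last \cite{JL00}. Localization at all disorders has recently been extended to other scalar lattice models \cite{JS,OA}. In these works each random variable is a monotone perturbation of rank one. For surface potentials in the continuum, one knows that the absolutely continuous spectrum covers $[0,+\infty)$ \cite{HK}, that there is none at negative energies when the surface is a line \cite{BSS}, and that localization holds near the bottom of the spectrum \cite{BS,KW}. For waveguides with a random width or a random boundary condition, localization is proved near the bottom of the spectrum in \cite{KS,ACNT}. For randomly curved waveguides, \cite{BV} provides initial length scale estimates. Two features set the present problem apart. Moving a corner is a perturbation of infinite rank which has no sign, and tunneling couples any two pieces of the wire, so that there are no transfer matrices.

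\subsubsection{Definition of the operators}
Let $X:\R\to\R^2$ be bi-Lipschitz, that is,
\begin{equation}\label{bilip}
c|s-s'|\le|X(s)-X(s')|\le c^{-1}|s-s'|,
\end{equation}
and let $\beta\in L^\infty(\R)$ be real. We denote by $H=H(X,\beta)$ the self-adjoint operator associated with the closed, semi-bounded form (see \cite{BEKS} and Lemma~\ref{basic})
\[\int_{\R^2}|\nabla\psi|^2\dx\bx-\int_\R\beta(s)|\psi(X(s))|^2\dx s,\qquad\psi\in H^1(\R^2).\]

\begin{notation}
We fix a compact interval $J\subset(0,+\infty)$ and a probability density $\rho$ supported in $J$ such that $\sqrt\rho\in H^1(\R)$. The random variables $(t_n)_{n\in\Z}$ are independent with density $\rho$.
\end{notation}

\noindent\emph{Model S (random shape).} Let $\theta\in(0,\frac\pi2]$ and $\alpha,h>0$. We cut $\Sigma_\theta$ into segments of length $h$ and replace the $n$-th one by a symmetric tooth of slope $t_n$ pointing outwards. The interaction has the constant strength $\alpha$ on the resulting polygonal line. After a dilation, only the product $\alpha h$ matters, so in the proofs we take $h=1$. With $e_\pm=(\cos\theta,\pm\sin\theta)$ and $\nu_\pm=(-\sin\theta,\pm\cos\theta)$, we then have, for $s\in[n,n+1]$ and $\pm s\ge0$,
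\begin{equation}\label{teeth}
X(s)=|s|e_\pm+f(s)\nu_\pm,\qquad f(s)=t_n\dist(s,\Z),\qquad\beta(s)=\alpha\sqrt{1+t_n^2}.
\end{equation}

\noindent\emph{Model C (random coupling).} The curve $X$ is any deterministic curve satisfying \eqref{bilip}, and $\beta(s)=t_n$ for $s\in[n,n+1)$.

\subsection{Main results and organization of the paper}
Our main result determines the spectral type on both sides of zero.

\begin{theorem}\label{edge}
Let $\theta\in(0,\frac\pi2)$. There exists $c_0>0$, depending only on $\theta$ and $J$, with the following property. Consider Model S with $\alpha h\le c_0$, or Model C on $\Sigma_\theta$ parametrized by arc length. Then there is $E_0<0$ such that, almost surely,
\begin{enumerate}
\item the spectrum of $H$ contains $[E_0,+\infty)$,
\item the spectrum in $(-\infty,0)$ is pure point, with exponentially decaying eigenfunctions,
\item the spectrum in $(0,+\infty)$ is purely absolutely continuous.
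\end{enumerate}
\end{theorem}

The second point is part of a stronger statement. Let $\chi_\bx$ be the characteristic function of the unit disc centered at $\bx\in\R^2$.

\begin{theorem}\label{loc}
Consider Model S with $\theta\in(0,\frac\pi2]$ and $\alpha h\le c_0(\theta,J)$, or Model C on any curve. For every compact interval $I\subset(-\infty,0)$ and every $\gamma\in(0,1)$ there is $C>0$ such that
\begin{equation}\label{dyn}
\E\Big(\sup_F\|\chi_\bx F(H)\chi_\by\|\Big)\le Ce^{-|\bx-\by|^\gamma},\qquad\bx,\by\in\R^2,
\end{equation}
where $F$ runs over the Borel functions with $|F|\le\mathbf 1_I$. Almost surely, the negative spectrum is pure point and the corresponding eigenfunctions decay exponentially.
\end{theorem}

\begin{remark}
The interval $J$ may be as short as we wish, so the disorder is arbitrarily weak, and $c_0$ does not depend on $I$. Model C requires no periodicity or stationarity of the curve. By conditioning, its almost sure conclusions extend to any random bi-Lipschitz curve which is independent of the coupling.
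\end{remark}

The third point of Theorem~\ref{edge} needs no randomness, and no assumption on the behavior of the coupling at infinity.

\begin{theorem}\label{ac}
Assume that $X$ satisfies \eqref{bilip} and that $X(\R)$ lies in a sector of opening less than $\pi$. For every real $\beta\in L^\infty(\R)$, the spectrum of $H(X,\beta)$ contains $[0,+\infty)$ and is purely absolutely continuous in $(0,+\infty)$.
\end{theorem}

\begin{remark}
The absence of positive eigenvalues in such a geometry is due to Bonnet-Ben Dhia, Fliss, Hazard and Tonnoir \cite{BFHT}. Theorem~\ref{ac} also excludes the singular continuous spectrum.
\end{remark}

\paragraph{Remarks on what is left open}
We do not treat purely geometric disorder when $\alpha h$ is large, nor singular distributions of the $t_n$. When $\theta=\frac\pi2$ we prove localization, but we do not determine the nature of the positive spectrum.

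\paragraph{Philosophy of the proofs}
At a negative energy, the problem reduces to a random operator on $\Z$ with operator-valued entries. It is not monotone in any single slope, but it is monotone when all the slopes increase by slowly varying amounts. This yields bounded fractional moments, in the spirit of \cite{AENSS} and of the treatment of sign-indefinite potentials in \cite{ETV}.

The main step shows that a wave sent into the wire is totally reflected. We shift $t_n$ by $\lambda w_n$, where $w_n$ decays like $1/|n|$. Since $w\in\ell^2$, a small real $\lambda$ hardly changes the law of the wire; this is a Mermin--Wagner argument (see \cite{Sch} for another use of such arguments in localization). Since $w\notin\ell^1$, a complex $\lambda$ absorbs the wave. A martingale in $\lambda$ then shows that the reflected wave hardly depends on some distant group of teeth. By analyticity we may move the slopes of these teeth towards the imaginary unit, where their length $\sqrt{1+t^2}$ vanishes. The wire is then cut, and the cut plays the role of the barriers of \cite{SS}.

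At positive energies, we combine the analyticity argument of \cite{BFHT} with an inequality which underlies Poltoratski's theorem \cite{Po,JL04}.

\paragraph{Organization of the paper}
Section~\ref{S2} reduces both models to operators on $\Z$ with three common properties. Section~\ref{S3} deduces from these properties the decay of the Green function at a fixed energy. Theorem~\ref{loc} is proved in Section~\ref{S4}, and Theorems~\ref{ac} and~\ref{edge} in Section~\ref{S5}.

\section{Reduction to the curve}\label{S2}

\subsection{The Birman--Schwinger operator}
\begin{notation}
We write $\tau\psi=\psi\circ X$ and $\hh_n=L^2(n,n+1)$, and $P_n$ is the projection of $L^2(\R)$ onto $\hh_n$. For $E=-k^2<0$, the operator $K=K(E)=\tau(-\Delta-E)^{-1}\tau^*$ has the kernel
\[\frac1{2\pi}\mathsf K_0\big(k|X(s)-X(s')|\big),\]
where $\mathsf K_j$ denotes the Macdonald functions. We set $K_{mn}=P_mKP_n$ and $\sigma_n=P_n\sigma$. The Hilbert--Schmidt norm is $\|\cdot\|_\HS$, and scalar products are linear in the second variable.
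\end{notation}

We will use that $|\mathsf K_j(z)|\le\mathsf K_j(\Re z)$ for $\Re z>0$. In particular, $K(E)$ is holomorphic and locally bounded for $\Re E<0$.

\begin{lemma}\label{basic}
For all $k>0$ we have $\|\tau\psi\|^2\le(2ck)^{-1}(\|\nabla\psi\|^2+k^2\|\psi\|^2)$. Moreover, there are $k_0$ and $C$, depending only on $c$ and on a bound for $\|\beta\|_\infty$, such that
\begin{equation}\label{HSloc}
\|P_n\tau(H+k_0^2)^{-1}\|_\HS+\|\chi_\bx(H+k_0^2)^{-1}\|_\HS\le C,\qquad n\in\Z,\ \bx\in\R^2.
\end{equation}
\end{lemma}
\begin{proof}
By \eqref{bilip} and Young's inequality, $\|K(-k^2)\|\le(2ck)^{-1}$, which is the first claim. Choose $k_0$ such that $\|\beta K(-k_0^2)\|\le\frac12$, and let $R_0=(-\Delta+k_0^2)^{-1}$. Then
\[(H+k_0^2)^{-1}=R_0+R_0\tau^*(1-\beta K)^{-1}\beta\tau R_0.\]
The kernels of $P_n\tau R_0$, $P_nK$, $\chi_\bx R_0$ and $\chi_\bx R_0\tau^*$ have logarithmic singularities and decay exponentially. Their $L^2$ norms are therefore uniformly bounded.
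\end{proof}

In both models $\beta=1/a(t_n)$ on $[n,n+1)$, where
\[a(t)=\frac1{\alpha\sqrt{1+t^2}}\quad\text{(Model S)},\qquad a(t)=\frac1t\quad\text{(Model C)}.\]
For $\Lambda\subset\Z$, let $H_\Lambda$ be obtained from $H$ by setting $\beta=0$ on the cells $[n,n+1)$ with $n\notin\Lambda$, and let
\[A_\Lambda=\big(a(t_n)\delta_{mn}-K_{mn}\big)_{m,n\in\Lambda}\quad\text{on}\quad\hh_\Lambda=\bigoplus_{n\in\Lambda}\hh_n.\]
The block $K_{mn}$ depends on no random variable other than $t_m$ and $t_n$. By the Birman--Schwinger principle \cite{BEKS}, an energy $E<0$ belongs to the spectrum of $H_\Lambda$ if and only if $A_\Lambda(E)$ has no bounded inverse. Furthermore, if $H_\Lambda\psi=E\psi$, the restriction $\sigma\in\hh_\Lambda$ of $\beta\tau\psi$ satisfies
\begin{equation}\label{BS}
A_\Lambda(E)\sigma=0,\qquad\psi=(-\Delta-E)^{-1}\tau^*\sigma.
\end{equation}

\subsection{Complex slopes}
\begin{notation}
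Given $\kappa>0$, we call a family $(w_n)$ \emph{slow} if $0\le w_m\le e^{\kappa|m-n|}w_n$ for all $m,n$. Given $r>0$, we let $\V=\{t\in\C:\dist(\Re t,J)<4r,\ |\Im t|<4r\}$.
\end{notation}

A sum of slow families is slow.

\begin{proposition}\label{prop}
Consider one of the models of Theorem~\ref{loc} and a compact interval $I\subset(-\infty,0)$. There exist $r,\kappa\in(0,1]$, $C_0\ge1$, an integer $n_0$, a connected open set $\U\supset\V$ and a continuous function $g:\U\to[1,+\infty)$ such that the following holds for all $E\in I$. The function $a$ extends holomorphically to $\U$, without zeros. The blocks $K_{mn}$ extend holomorphically to the set where $t_l\in\V$ for $|l|\le n_0$ and $t_l\in\U$ for $|l|>n_0$. Moreover:
\begin{enumerate}
\item[(P1)] On this set, $\|K_{mn}\|_\HS\le g(t_m)g(t_n)e^{-\kappa|m-n|}$. On $\V$ we have $g\le C_0$ and $C_0^{-1}\le\Re a\le|a|\le C_0$.
\item[(P2)] If $\Lambda$ is finite, $t\in\V^\Lambda$ and $\Im t$ is slow, then $\Im A_\Lambda(t)\le-C_0^{-1}\sum_{n\in\Lambda}(\Im t_n)P_n$.
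\item[(P3)] $\inf_\U g^2/|a|=0$.
\end{enumerate}
\end{proposition}
\begin{proof}
In Model C, $K$ is self-adjoint and does not depend on $t$. It suffices to take $\U=\{\Re t>0\}$, $g$ constant, and $r,\kappa$ small.

In Model S, let $b=\sin\theta$, $n_0\ge2/b$, $4r\le\min(b,\min J)/4$ and
\[\U=\{t:-b/2<\Re t<1+\max J,\ |\Im t|<1\}.\]
Formula \eqref{teeth} now defines a curve in $\C^2$. For $s\in[m,m+1]$ and $s'\in[n,n+1]$, put $D=X(s)-X(s')$ and $q=\max(|\Im t_m|,|\Im t_n|)$. If $s$ and $s'$ have the same sign, then
\[|\Re D|\ge|s-s'|,\qquad|\Im D|\le q\min(1,|s-s'|).\]
Suppose that they have opposite signs. We always have $\Re f(s)\ge-\frac b2|s|$ and $|\Im f(s)|\le\frac b4|s|$. Looking at the second coordinate of $\Re D$, we get
\[|\Re D|\ge\tfrac b2|s-s'|,\qquad|\Im D|\le\tfrac b4|s-s'|.\]
The bilinear square $D\cdot D$ has real part $|\Re D|^2-|\Im D|^2>0$. Hence $d=\sqrt{D\cdot D}$ is holomorphic in $t$, and $\Re d\ge\sqrt{\Re(D\cdot D)}$. There is thus $c_1=c_1(\theta)>0$ such that
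\[\Re d\ge c_1\sqrt{1-q}\,|s-s'|,\qquad\text{and}\qquad\Re d\ge c_1|s-s'|\ \text{ if }|s-s'|\ge2\text{ or }q\le\tfrac14.\]
The kernel $\frac1{2\pi}\mathsf K_0(kd)$ provides the extension of $K_{mn}$. It satisfies (P1) with
\[\kappa=\min\big(1,\min_{E\in I}c_1k\big),\qquad g(t)=C\big(1+|\log(1-|\Im t|)|\big).\]
Letting $t=iq$ with $q\uparrow1$, we obtain (P3).

It remains to prove (P2). Write $t=\xi+iw$. Since $A_\Lambda(\xi)$ is self-adjoint,
\begin{equation}\label{ImA}
\Im A_\Lambda(t)=\int_0^1\Re\dot A_\Lambda(\xi+i\lambda w)\dx\lambda,
\end{equation}
where the dot stands for $\sum_nw_n\partial_{t_n}$. We have $a'(t)=-\alpha^{-1}t(1+t^2)^{-3/2}$. If $r$ is small, then $\Re a'\le-c_2/\alpha$ on $\V$, with $c_2=c_2(J)>0$. The kernel of $\dot K$ is
\[-\frac k{2\pi}\mathsf K_1(kd)\frac{D\cdot\dot D}d.\]
Until the end of the proof, constants depend only on $\theta$ and $J$. We have
\[|k\mathsf K_1(kd)|\le\frac{Ce^{-c_1k|s-s'|/2}}{|s-s'|},\qquad|\dot D|\le C(w_m+w_n)\min(1,|s-s'|),\qquad|D|\le C|s-s'|.\]
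When $ss'>0$, the vector $\dot D$ is parallel to $\nu_\pm$, so that $|D\cdot\dot D|\le C\min(1,|s-s'|)|\dot D|$. Finally, $w_m+w_n\le2\sqrt{w_mw_n}\,e^{\kappa|m-n|/2}$. Therefore
\[|\dot K(s,s')|\le C\sqrt{w_mw_n}\,N(s,s'),\qquad N(s,s')=\begin{cases}\min(1,|s-s'|^{-2})&\text{if }ss'>0,\\(|s|+|s'|)^{-1}&\text{if }ss'<0.\end{cases}\]
The kernel $N$ defines a bounded operator on $L^2(\R)$, by the inequalities of Young and Hilbert. Thus $|\langle\sigma,\dot K\sigma\rangle|\le C_2\sum_nw_n\|\sigma_n\|^2$, where $C_2$ does not depend on $E$. If $\alpha\le c_0:=\min\big(c_2/(2C_2),(1+\max J)^{-1}\big)$, then (P2) follows from \eqref{ImA}.
\end{proof}

\section{A model in dimension one}\label{S3}
In this section $E\in I$ is fixed and $\Lambda$ is any finite subset of $\Z$. We only use Proposition~\ref{prop}. The constants depend on the data appearing there and on $\rho$, but not on $E$ or $\Lambda$.

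\begin{notation}
For $S\subset\Z$ we set $G^S_\Lambda=\big(A_\Lambda-i\sum_{n\in S\cap\Lambda}P_n\big)^{-1}$ and $G^S_\Lambda(x,y)=P_xG^S_\Lambda P_y$. We omit $S$ when it is empty.
\end{notation}

\begin{theorem}\label{green}
There are $\mu,C>0$ such that, for all $x,y\in\Lambda$ and with $d=|x-y|$,
\[\Prob\big(\|G_\Lambda(x,y)\|>e^{-\mu d}\big)\le C\exp\Big(-\frac d{C\log(2+d)}\Big).\]
\end{theorem}

\subsection{Fractional moments}
Let $\varrho(t)=\prod_{n\in\Lambda}\rho(t_n)$. The partial derivatives of $\sqrt\varrho$ are mutually orthogonal in $L^2$. Hence, for $w\in\R^\Lambda$,
\begin{equation}\label{fisher}
\|w\cdot\nabla\varrho\|_{L^1}\le2\|w\cdot\nabla\sqrt\varrho\|_{L^2}\le C\|w\|_{\ell^2}.
\end{equation}

\begin{lemma}\label{apriori}
Let $s\in(0,1)$, and let $\zeta\in\C^\Lambda$ be such that $|\zeta_n|\le r$ and $\Im\zeta$ is slow. Then $G^S_\Lambda$, evaluated at $t+\zeta$, exists almost surely, and $\E\|G^S_\Lambda(x,y)\|^s\le C_s$ for all $x,y\in\Lambda$.
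\end{lemma}
\begin{proof}
Write $G=G^S_\Lambda=(b-K)^{-1}$, where $b$ is diagonal and $\|b^{-1}\|\le C_0$. We have
\[G=b^{-1}+b^{-1}Kb^{-1}+b^{-1}KGKb^{-1}.\]
It is thus enough to prove that, for $u,v\in\Lambda$,
\begin{equation}\label{KGK}
\E\,\Theta(t)\le Ce^{-s\kappa(|x-u|+|v-y|)},\qquad\Theta=\|K_{xu}G(u,v)K_{vy}\|^s,
\end{equation}
with the convention that $\Theta=+\infty$ where $G$ does not exist.

Take the slow family $w_n=\frac12(e^{-\kappa|n-u|}+e^{-\kappa|n-v|})$. By \eqref{fisher}, the function $\varrho^*(t)=\sup_{|\lambda|\le r/2}\varrho(t+\lambda w)$ has integral at most $1+r\|w\cdot\nabla\varrho\|_{L^1}\le C$. Moreover,
\[r\,\E\,\Theta=\int\!\!\int_{-r/2}^{r/2}(\Theta\varrho)(t+\lambda w)\dx\lambda\dx t\le\int\varrho^*(t)\int_{-r/2}^{r/2}\Theta(t+\lambda w)\dx\lambda\dx t.\]
So we fix $t$ with $\varrho^*(t)>0$ and estimate the inner integral. All operators are evaluated at $t+\zeta+\lambda w$, which lies in $\V^\Lambda$ for $|\lambda|\le r$. By (P2), $G$ exists in the half-disc
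\[\mathbb D_+=\{\lambda:|\lambda|<r,\ \Im\lambda>0\}.\]
By the analytic Fredholm theorem, it is meromorphic in the full disc.

Let $\varphi\in\hh_u+\hh_v$ be a unit vector and $m(\lambda)=\langle\varphi,G\varphi\rangle$. In $\mathbb D_+$, (P2) gives
\[\Im m\ge C_0^{-1}\Im\lambda\sum_nw_n\|P_nG\varphi\|^2\ge(2C_0)^{-1}\Im\lambda\,|m|^2.\]
Thus $\Im m>0$ and $|m(ir/2)|\le C$. The positive harmonic function $\Re\big((-im)^s\big)$ dominates $\cos(\pi s/2)|m|^s$. The harmonic measure of $\mathbb D_+$ at $ir/2$ has a density which is bounded below on $[-r/2,r/2]$. Hence $\int_{-r/2}^{r/2}|m|^s\dx\lambda\le C$. By polarization,
\begin{equation}\label{scalar}
\int_{-r/2}^{r/2}|\langle\varphi_1,G(u,v)\varphi_2\rangle|^s\dx\lambda\le C\|\varphi_1\|^s\|\varphi_2\|^s,\qquad\varphi_1\in\hh_u,\ \varphi_2\in\hh_v.
\end{equation}

Now let $B_1:\hh_u\to\hh_x$ and $B_2:\hh_y\to\hh_v$ be fixed Hilbert--Schmidt operators. We choose $\varphi_1=\sum_j\xi_jB_1^*e_j$ and $\varphi_2=\sum_j\xi'_jB_2e'_j$, where $(e_j)$, $(e'_j)$ are orthonormal bases and the $\xi_j,\xi'_j$ are independent standard complex Gaussian variables, with expectation $\E'$. Then $\E'\|\varphi_i\|^2=\|B_i\|_\HS^2$. For a bounded operator $T$ and a unit vector $e$, we have, with $c_s=\E'|\xi_1|^s$,
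\[\E'|\langle\varphi_1,T\varphi_2\rangle|^s=c_s\E'\|B_1T\varphi_2\|^s\ge c_s\E'|\langle e,B_1T\varphi_2\rangle|^s=c_s^2\|(B_1TB_2)^*e\|^s.\]
Taking the supremum over $e$, we deduce from \eqref{scalar} that
\[\int_{-r/2}^{r/2}\|B_1G(u,v)B_2\|^s\dx\lambda\le C\|B_1\|_\HS^s\|B_2\|_\HS^s.\]
Finally, we expand $K_{xu}$ and $K_{vy}$ in powers of $\lambda$. The $j$-th coefficient of $K_{xu}$ has Hilbert--Schmidt norm at most $C_0^2r^{-j}e^{-\kappa|x-u|}$, and similarly for $K_{vy}$. Applying the last inequality to each pair of coefficients and summing, we get \eqref{KGK}.
\end{proof}

\subsection{Total reflection}
The following qualitative statement is the main step of the paper.

\begin{proposition}\label{reflect}
We have $\E\|G_\Lambda(x,y)\|^{1/2}\to0$ as $|x-y|\to+\infty$, uniformly with respect to $x$, $y$, $\Lambda$ and $E$.
\end{proposition}

\begin{notation}
We fix $x\ne y$ in $\Lambda$ and a unit vector $\varphi\in\hh_x$. We set
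\[S=\{x,y\},\qquad w_m=\frac1{1+\kappa|m-x|},\qquad\Lambda_n=\Lambda\cap[x-n,x+n].\]
For $x\in\Lambda'\subset\Lambda$ and $\lambda\in\overline{\mathbb D_+}$, we let
\[\psi_{\Lambda'}(\lambda)=G^S_{\Lambda'}(t+\lambda w)\varphi,\qquad F_{\Lambda'}(\lambda)=\varphi+2iP_x\psi_{\Lambda'}(\lambda).\]
For a random vector $Z$ we write $[Z]=\E\min(1,\|Z\|)$.
\end{notation}

The family $w$ is slow and $\|w\|_{\ell^2}\le C$. The quantity $[Z]$ is subadditive and at most $\E\|Z\|^{1/4}$. One may think of $F_{\Lambda'}$ as the wave reflected at $x$. Indeed, with $\psi=\psi_{\Lambda'}(\lambda)$,
\begin{equation}\label{flux}
1-\|F_{\Lambda'}\|^2=4\Im\langle\varphi,\psi\rangle-4\|P_x\psi\|^2=4\|P_y\psi\|^2-4\Im\langle\psi,A_{\Lambda'}\psi\rangle.
\end{equation}
Together with (P2), this gives
\begin{equation}\label{absorb}
\|F_{\Lambda'}(\lambda)\|\le1,\qquad\Im\lambda\sum_mw_m\|P_m\psi_{\Lambda'}(\lambda)\|^2\le C_0.
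\end{equation}
If $\Lambda_n\subset\Lambda'$, the resolvent identity reads
\[F_{\Lambda'}-F_{\Lambda_n}=2i\sum_{u\in\Lambda_n}\sum_{v\in\Lambda'\setminus\Lambda_n}G^S_{\Lambda_n}(x,u)K_{uv}P_v\psi_{\Lambda'}.\]
By Lemma~\ref{apriori} and the Cauchy--Schwarz inequality, it follows that
\begin{equation}\label{cut}
[F_{\Lambda'}(\lambda)-F_{\Lambda_n}(\lambda)]\le C\sum_{v\in\Lambda'\setminus\Lambda_n}e^{-\kappa(|v-x|-n)/4}\big(\E\|P_v\psi_{\Lambda'}(\lambda)\|^{1/2}\big)^{1/2}.
\end{equation}

We first check that a wire which has been cut reflects almost everything.

\begin{lemma}\label{barrier}
If $B=\Lambda_{n+R}\setminus\Lambda_n$ and $n+R<|x-y|$, then
\[\E\big(1-\|F_{\Lambda\setminus B}(\lambda)\|\big)\le Ce^{-\kappa R/4}+C(n+1)(\Im\lambda)^{1/4}.\]
\end{lemma}
\begin{proof}
By \eqref{cut} and Lemma~\ref{apriori}, $[F_{\Lambda\setminus B}-F_{\Lambda_n}]\le Ce^{-\kappa R/4}$. By (P1) and Cauchy's estimates, $\|\Im A_{\Lambda_n}(t+\lambda w)\|\le C\Im\lambda$. Since $y\notin\Lambda_n$, \eqref{flux} gives
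\[1-\|F_{\Lambda_n}\|\le C\Im\lambda\sum_{m\in\Lambda_n}\|G^S_{\Lambda_n}(m,x)\|^2.\]
We take the moment of order $\frac14$ and use Lemma~\ref{apriori} again.
\end{proof}

Next, if the reflected wave hardly depends on the variables of a block, then this block may be removed.

\begin{lemma}\label{rigid}
For $R\ge1$ and $\eps\in(0,1)$ there is $\delta\in(0,\eps]$ with the following property. Let $B\subset\Lambda\setminus S$ have at most $2R$ elements, none of them in $[-n_0,n_0]$. For every $\lambda\in\mathbb D_+$ and every $\hh_x$-valued random variable $Z$ which depends only on $(t_m)_{m\notin B}$,
\[[F_\Lambda(\lambda)-F_{\Lambda\setminus B}(\lambda)]\le3\eps+\delta^{-1}[F_\Lambda(\lambda)-Z].\]
\end{lemma}
\begin{proof}
We may assume that $B\ne\emptyset$. Let $G^0=G^S_{\Lambda\setminus B}(t+\lambda w)$ and
\[Y=1+\sum_{m,m'\in B\cup\{x\}}\ \sum_{u,v\in\Lambda\setminus B}e^{-\kappa|m-u|}\|G^0(u,v)\|e^{-\kappa|v-m'|}.\]
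By Lemma~\ref{apriori}, there is $Y_0=Y_0(R,\eps)$ such that $\Prob(Y>Y_0)\le\eps$. We freeze $(t_m)_{m\notin B}$ with $Y\le Y_0$, and we give arbitrary values $z\in\U^B$ to the parameters in $B$. Denote by $K_{BB}$, $K_{B\bullet}$, $K_{\bullet B}$ the blocks of $K$ for the splitting $\Lambda=B\cup(\Lambda\setminus B)$, and by $a(z)$ the diagonal operator on $\hh_B$ with entries $a(z_m)$. By the Schur complement formula,
\[F_\Lambda(\lambda)-F_{\Lambda\setminus B}(\lambda)=\Phi(t_B+\lambda w_B),\]
where
\[\Phi(z)=2iP_xG^0K_{\bullet B}(1-T(z))^{-1}a(z)^{-1}K_{B\bullet}G^0\varphi,\qquad T(z)=a(z)^{-1}(K_{BB}+K_{B\bullet}G^0K_{\bullet B}).\]
With $g_*=\max_{m\in B}g(z_m)$, (P1) gives
\begin{equation}\label{bounds}
\|P_xG^0K_{\bullet B}\|+\|K_{B\bullet}G^0\varphi\|\le C_RY_0g_*,\qquad\|a(z)T(z)\|_\HS\le C_RY_0g_*^2.
\end{equation}

Recall that $T\mapsto\det_2(1-T)$ and $T\mapsto\det_2(1-T)(1-T)^{-1}$ are holomorphic on the Hilbert--Schmidt class and bounded on its bounded subsets \cite[Chapter 9]{Si}. Let $\Delta(z)=\det_2(1-T(z))$. Then $\Delta$ and $\Delta\Phi$ are holomorphic on $\U^B$, with bounds on each compact subset which depend only on $R$ and $\eps$. By (P3) and \eqref{bounds}, there is $t^*\in\U$, depending only on $R$ and $\eps$, such that
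\begin{equation}\label{star}
|\Delta(z^*)|\ge\tfrac12,\qquad\|\Phi(z^*)\|\le\tfrac\eps2,\qquad z^*=(t^*,\dots,t^*).
\end{equation}

Let $[\,\cdot\,]_B$ be defined like $[\,\cdot\,]$, with the expectation taken over $t_B$ only. We claim that, if $\delta=\delta(R,\eps)$ is small, then for every $e\in\hh_x$,
\begin{equation}\label{claim}
[\Phi(t_B+\lambda w_B)-e]_B\le\delta\quad\Longrightarrow\quad\|e\|\le\eps.
\end{equation}
Suppose that there are counterexamples with $\delta=\delta_j\to0$. We may assume that $p=|B|$ is constant and that the shifts $\lambda w_B$ converge to some $\zeta\in\C^p$. The holomorphic functions
\[f_j=\Delta_j\big(1-\|e_j\|^{-2}\langle e_j,\Phi_j\rangle\big)\]
are locally uniformly bounded on $\U^p$, and $|f_j(z^*)|\ge\frac14$ by \eqref{star}. A subsequence converges locally uniformly to some $f_\infty\not\equiv0$. On the other hand, $\|\Phi_j-e_j\|\le2\delta_j$ for all $t_B$ in a set $\Omega_j\subset J^p$ of probability at least $\frac12$. There $|f_j(t_B+\lambda w_B)|\le C_{R,\eps}\delta_j$. Thus $f_\infty(\cdot+\zeta)$ vanishes on $\limsup_j\Omega_j$, a subset of $\R^p$ of positive Lebesgue measure. As $\U^p$ is connected, $f_\infty\equiv0$. This contradiction proves \eqref{claim}.

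We apply \eqref{claim} to $e=Z-F_{\Lambda\setminus B}(\lambda)$. If $[\Phi-e]_B\le\delta$, then $[\Phi]_B\le2\eps$. Otherwise $[\Phi]_B\le1\le\delta^{-1}[\Phi-e]_B$. Integrating over the frozen variables ends the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{reflect}]
\emph{Step 1: choice of the scales.} Let $\eps\in(0,1)$; below, the constants $C$ do not depend on $\eps$. Choose an integer $R$ with $e^{-\kappa R/4}\le\eps$, take $\delta$ from Lemma~\ref{rigid}, and put $\eps_1=\eps\delta$. Choose integers $M\ge\eps_1^{-2}$ and $R_1\ge\max(R,2n_0+1)$ with $e^{-\kappa R_1/4}\le\eps_1$. Starting from $\eta_0=\eps_1^2/4$, we pick successively, for $0\le j<M$, an integer $N_j$ and a number $\eta_{j+1}\in(0,\eta_j)$ such that
\begin{equation}\label{scales}
\eta_j\sum_{l=2}^{N_j}\frac1{1+\kappa(l+1)R_1}\ge\eps_1^{-8},\qquad(N_jR_1+1)\eta_{j+1}^{1/4}\le\eps.
\end{equation}
We set $\eta_{M+1}=0$. These choices depend only on $\eps$. We assume that $|x-y|>(1+\max_jN_j)R_1$.

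\emph{Step 2: a martingale.} Let $\Psi$ be the conformal map from the upper half-plane onto $\mathbb D_+$ which sends $-1,0,1$ to $-r,0,r$. By Schwarz reflection,
\[|\Psi(\zeta)|\le C|\zeta|,\qquad C^{-1}\Im\zeta\le\Im\Psi(\zeta)\le C\Im\zeta\qquad\text{for }|\zeta|\le\tfrac12,\ \Im\zeta\ge0.\]
Let $\xi_0,\dots,\xi_M$ be independent standard Cauchy variables, independent of $t$, and define
\[\zeta_0=i\eta_0,\qquad\zeta_{j+1}=\zeta_j+(\eta_j-\eta_{j+1})(\xi_j-i),\qquad\lambda_j=\Psi(\zeta_j),\qquad F_j=F_\Lambda(\lambda_j).\]
Then $\Im\zeta_j=\eta_j$, and $\Re\zeta_j$ is a Cauchy variable of scale $\eta_0-\eta_j$. For each $t$, the function $F_\Lambda\circ\Psi$ is holomorphic and bounded by $1$; we understand $F_{M+1}$ as its boundary value. By Poisson's formula, $(F_j)$ is a martingale. Consequently $\E\|F_j\|^2$ is nondecreasing, and there is an index $j<M$ such that
\begin{equation}\label{pigeon}
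\E\|F_{j+1}-F_j\|^2\le M^{-1}\le\eps_1^2.
\end{equation}
We fix this index. The event $\mathcal E=\{|\zeta_j|\le\frac12,\ |\zeta_{j+1}|\le\frac12\}$ has probability at least $1-C\eta_0$.

\emph{Step 3: a block without influence.} Consider the shells $\Lambda_{(l+1)R_1}\setminus\Lambda_{lR_1}$ for $0\le l\le N_j$. At most two of them meet $[-n_0,n_0]$, and we discard those. By \eqref{absorb} and \eqref{scales}, one of the others, say $\Lambda_{n+R_1}\setminus\Lambda_n$, satisfies
\[\E\Big(\mathbf 1_{\mathcal E}\sum_{v\in\Lambda_{n+R_1}\setminus\Lambda_n}\|P_v\psi_\Lambda(\lambda_j)\|^2\Big)\le C\eps_1^8.\]
We apply \eqref{cut} with $\Lambda'=\Lambda$ and $\lambda=\lambda_j$, and we integrate over $\mathcal E$. For $v$ in the shell we use the last bound and Jensen's inequality; for the other $v$ we use Lemma~\ref{apriori}. This gives $[F_j-F_{\Lambda_n}(\lambda_j)]\le C\eps_1$. With \eqref{pigeon}, we obtain
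\[[F_\Lambda(\lambda_{j+1})-F_{\Lambda_n}(\lambda_j)]\le C\eps\delta.\]
The vector $Z=F_{\Lambda_n}(\lambda_j)$ does not depend on the $t_m$ with $m\in B=\Lambda_{n+R}\setminus\Lambda_n$. We apply Lemma~\ref{rigid} for fixed $\xi_0,\dots,\xi_M$ and then integrate:
\[[F_{j+1}-F_{\Lambda\setminus B}(\lambda_{j+1})]\le C\eps.\]
Lemma~\ref{barrier} and \eqref{scales} now give $\E(1-\|F_{j+1}\|)\le C\eps$. By monotonicity, $\E(1-\|F_{M+1}\|^2)\le C\eps$.

\emph{Step 4: back to $\lambda=0$.} With probability at least $1-C\sqrt{\eta_0}$ we have $|\zeta_{M+1}|\le\sqrt{\eta_0}$, and then $\lambda_{M+1}$ is real with $|\lambda_{M+1}|\le C\eps$. For real $\lambda$, the laws of $t$ and $t+\lambda w$ differ by at most $C|\lambda|$ in total variation, by \eqref{fisher}. Using \eqref{flux}, we conclude that
\begin{equation}\label{vector}
4\,\E\|G^S_\Lambda(y,x)\varphi\|^2=\E\big(1-\|F_\Lambda(0)\|^2\big)\le C\eps.
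\end{equation}
So the left-hand side tends to $0$ as $|x-y|\to+\infty$, uniformly in $\varphi$ and in all other parameters.

\emph{Step 5: conclusion.} Let $\eps'>0$. The operators $K_{ux}$ are Lipschitz in $(t_u,t_x)\in J^2$, and their Hilbert--Schmidt norms decay exponentially in $|u-x|$. Using a finite net of values of $(t_u,t_x)$ for finitely many $u$, we find a deterministic orthogonal projection $Q$ in $\hh_x$, whose rank is bounded in terms of $\eps'$, such that $\|K_{ux}(1-Q)\|\le\eps'$ for all $u$ and $t$. We have
\[(a(t_x)-i)\,G^S_\Lambda(y,x)=\sum_{u\in\Lambda}G^S_\Lambda(y,u)K_{ux}.\]
Lemma~\ref{apriori} therefore gives
\[\E\|G^S_\Lambda(y,x)(1-Q)\|^{1/2}\le C\sum_u\min(\eps',e^{-\kappa|u-x|})^{1/2},\]
which tends to $0$ with $\eps'$. Applying \eqref{vector} to an orthonormal basis of the range of $Q$, we see that $\|G^S_\Lambda(y,x)\|\to0$ in probability, uniformly. Two resolvent identities give
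\[G_\Lambda(y,x)=\big(1-iG_\Lambda^{\{x\}}(y,y)\big)\,G^S_\Lambda(y,x)\,\big(1-iG_\Lambda(x,x)\big).\]
The outer factors are bounded in probability by Lemma~\ref{apriori}. Hence $\|G_\Lambda(x,y)\|=\|G_\Lambda(y,x)\|$ tends to $0$ in probability, uniformly. Its moment of order $\frac34$ is bounded, so its moment of order $\frac12$ tends to $0$.
\end{proof}

\subsection{Proof of Theorem~\ref{green}}
Write $\|Z\|_s=(\E\|Z\|^s)^{1/s}$ and $s_k=1/(2k+2)$. By Lemma~\ref{apriori}, there is $C_*\ge1$ such that $\|G_\Lambda(x,y)\|_{1/2}\le C_*/e$. Let $T$ be a large integer, to be fixed below. By Proposition~\ref{reflect}, there is an integer $\ell\ge2/\kappa$ such that $\|G_\Lambda(x,y)\|_{1/2}\le e^{-T}$ when $|x-y|\ge\ell$. Set $L_k=2^kT\ell$ and $\mu_0=1/\ell$. The statement
\begin{equation}\label{ind}
\|G_\Lambda(x,y)\|_{s_k}\le C_*e^{-\mu_k|x-y|}\qquad\text{for all }\Lambda\text{ and all }x,y\in\Lambda\text{ with }|x-y|\le L_k
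\end{equation}
is then true for $k=0$.

Assume \eqref{ind} for some $k$, with $0<\mu_k\le\mu_0$, and let $L_k<y-x\le L_{k+1}$. Put $m=\lfloor(x+y)/2\rfloor$, $\Lambda_-=\Lambda\cap(-\infty,m]$ and $\Lambda_+=\Lambda\setminus\Lambda_-$. Expanding $G_\Lambda$ to second order around $G_{\Lambda_-}\oplus G_{\Lambda_+}$, we get $\|G_\Lambda(x,y)\|\le CZ_-YZ_+$, where
\begin{gather*}
Z_-=\sum_{u\in\Lambda_-}e^{-\kappa|u-m|}\|G_{\Lambda_-}(x,u)\|,\qquad Z_+=\sum_{v\in\Lambda_+}e^{-\kappa|v-m|}\|G_{\Lambda_+}(v,y)\|,\\
Y=1+\sum_{u,v\in\Lambda}e^{-\kappa|u-m|-\kappa|v-m|}\|G_\Lambda(u,v)\|.
\end{gather*}
We have $\|Y\|_{1/2}\le C$. For every $u\in\Lambda_-$, we have $\|G_{\Lambda_-}(x,u)\|_{s_k}\le C_*e^{-\mu_k(u-x)}$: this is \eqref{ind} if $u\ge x$, and the definition of $C_*$ otherwise. Since $\mu_k\le\kappa/2$, we obtain the first of the bounds
\[\|Z_-\|_{s_k}\le(C/s_k)^{1/s_k}e^{-\mu_k(m-x)},\qquad\|Z_+\|_{s_k}\le(C/s_k)^{1/s_k}e^{-\mu_k(y-m)},\]
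and the second is proved in the same way. The variables $Z_\pm$ are independent, and $1/s_{k+1}=1/s_k+2$. H\"older's inequality yields
\[\|G_\Lambda(x,y)\|_{s_{k+1}}\le C\|Y\|_{1/2}\|Z_-\|_{s_k}\|Z_+\|_{s_k}\le e^{C_1(k+1)^2}e^{-\mu_k(y-x)},\]
where $C_1$ does not depend on $k$ or $T$. Thus \eqref{ind} holds at rank $k+1$ with $\mu_{k+1}=\mu_k-C_1(k+1)^2/L_k$; for distances up to $L_k$ it is inherited from rank $k$.

We fix $T\ge2C_1\sum_{k\ge0}(k+1)^22^{-k}$, so that $\mu_k\ge\mu_0/2$ for all $k$. Given $d=|x-y|$, we take the least $k$ such that $d\le L_k$. Then $1/s_k\le C\log(2+d)$, and Markov's inequality gives Theorem~\ref{green} with $\mu=\mu_0/4$.\qed

\section{Negative energies}\label{S4}
We fix a compact interval $I\subset(-\infty,0)$, and we apply Section~\ref{S3} on a compact neighborhood $I'\subset(-\infty,0)$ of $I$.

\subsection{Elimination of the energy}
The next argument follows a known way of passing from fixed to variable energies (see \cite{ETV,Ch}).

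\begin{proposition}\label{twobox}
There is $\nu>0$ with the following property. Let $\gamma\in(0,1)$, let $\Lambda\subset\Z$ be finite or not, and let $x,y\in\Lambda$. With probability at least $1-C_\gamma e^{-|x-y|^\gamma}$, we have
\[\min(\|\sigma_x\|,\|\sigma_y\|)\le e^{-\nu|x-y|}\|\sigma\|\qquad\text{for all }E\in I\text{ and }\sigma\in\ker A_\Lambda(E).\]
\end{proposition}
\begin{proof}
We may assume that $L=\lfloor(|x-y|-1)/2\rfloor$ is large. Let $\gamma<\gamma'<1$ and $\eps=e^{-L^{\gamma'}}$. Set $\Lambda(x)=\Lambda\cap[x-L,x+L]$ and $G_x(E)=G_{\Lambda(x)}(E)$, with infinite norm when the inverse does not exist. We use the same notation for $y$. The families $G_x$ and $G_y$ are independent.

Since $K$ is holomorphic in $E$, there is $c_3>0$ such that, for small $\eps'>0$, the bound $\|G_x(E)\|\le1/\eps'$ at a point $E\in I$ implies $\|G_x\|\le2/\eps'$ in the complex disc of center $E$ and radius $c_3\eps'$. Take a grid in $I$ of mesh $c_3\eps$. If both $\|G_x(E)\|$ and $\|G_y(E)\|$ exceed $1/\eps$ for some $E\in I$, then both exceed $1/(2\eps)$ at a point of the grid. By Lemma~\ref{apriori} with $s=\frac34$ and by independence, this has probability at most
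\[C\eps^{-1}(L^2\eps^{3/4})^2=CL^4\eps^{1/2}.\]
Next, let $\mathcal B_x$ be the set of $E\in I'$ such that $\|G_x(E)(x,u)\|>e^{-\mu L/2}$ for some $u$ with $|u-x|\ge L/2$. By Theorem~\ref{green}, the expectation of its Lebesgue measure is at most $CLe^{-L/(C\log L)}$. So $|\mathcal B_x|$ and $|\mathcal B_y|$ are less than $c_3\eps/2$, except with probability at most $\eps$.

Outside these exceptional events, let $E\in I$, and assume for instance that $\|G_x(E)\|\le1/\eps$. We recall a form of the two constants theorem. There is a universal $\vartheta\in(0,1)$ such that a holomorphic function in the unit disc, bounded by $M_1$, and by $M_2\le M_1$ on a subset of $[-\frac12,\frac12]$ of measure at least $\frac12$, is bounded by $M_1^{1-\vartheta}M_2^\vartheta$ at the origin. In the disc of center $E$ and radius $c_3\eps$, this gives
\[\|G_x(E)(x,u)\|\le2\eps^{-1}e^{-\vartheta\mu L/2}\qquad\text{for }|u-x|\ge L/2.\]
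If $A_\Lambda(E)\sigma=0$, then
\[\sigma_x=\sum_{u\in\Lambda(x)}\sum_{v\in\Lambda\setminus\Lambda(x)}G_x(E)(x,u)K_{uv}\sigma_v.\]
Hence $\|\sigma_x\|\le C\eps^{-1}(e^{-\vartheta\mu L/2}+e^{-\kappa L/2})\|\sigma\|$, and we may take $\nu=\min(\vartheta\mu,\kappa)/8$.
\end{proof}

\subsection{Proof of Theorem~\ref{loc}}
Let $\Lambda$ be finite. Then $K$ is compact on $\hh_\Lambda$, and the spectrum of $H_\Lambda$ in $I$ is discrete. Let $(\psi^j)$ be an orthonormal basis of eigenfunctions for this part of the spectrum, let $\sigma^j$ be associated with $\psi^j$ by \eqref{BS}, and put $p_j(x)=\|\sigma^j_x\|^2$. The identity
\[\langle\sigma^j,\tau\psi^j\rangle=\|\nabla\psi^j\|^2-E_j\]
and Lemma~\ref{basic} give
\[C^{-1}\le\sum_up_j(u)\le C,\qquad\sum_jp_j(x)\le C\|P_x\tau(H_\Lambda+k_0^2)^{-1}\|^2_\HS\le C.\]
With Proposition~\ref{twobox}, we get $\E\sum_jp_j(x)p_j(y)\le C_\gamma e^{-|x-y|^\gamma}$ for every $\gamma<1$. Inserting $1\le C\sum_up_j(u)$ and using the Cauchy--Schwarz inequality, we find
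\[\E\sum_j\|\sigma^j_x\|\|\sigma^j_y\|\le C\sum_u\Big(\E\sum_jp_j(x)p_j(u)\Big)^{1/2}\Big(\E\sum_jp_j(u)p_j(y)\Big)^{1/2}.\]
The right-hand side is again at most $C_\gamma e^{-|x-y|^\gamma}$ for every $\gamma<1$. By \eqref{BS}, there is $\kappa'>0$ such that
\begin{equation}\label{pointwise}
|\psi(\bx)|\le C\sum_ne^{-\kappa'|\bx-X(n)|}\|\sigma_n\|
\end{equation}
for every eigenfunction with energy in $I$. In both models the points $X(n)$ are deterministic and satisfy \eqref{bilip}. Therefore, uniformly in $\Lambda$,
\[\E\sum_j\|\chi_\bx\psi^j\|\|\chi_\by\psi^j\|\le C_\gamma e^{-|\bx-\by|^\gamma}\qquad\text{for every }\gamma<1.\]

As $\Lambda\uparrow\Z$, the forms of $H_\Lambda$ decrease to the form of $H$, so $H_\Lambda\to H$ in the strong resolvent sense. By Fatou's lemma, \eqref{dyn} holds for the supremum over continuous functions $F$. This supremum does not change if we allow all Borel functions bounded by $1$ which vanish outside the interior of $I$. Since $I$ is arbitrary, \eqref{dyn} is proved.

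In particular, almost surely, $\sum_{\bx\in\Z^2}\sup_{T\in\R}\|\chi_\bx e^{-iTH}\mathbf 1_I(H)\chi_\by\|$ is finite for every $\by\in\Z^2$. By \eqref{HSloc} and the RAGE theorem, the spectrum in $I$ is pure point.

Finally, we apply Proposition~\ref{twobox} with $\Lambda=\Z$. By the Borel--Cantelli lemma, almost surely its conclusion holds for each $x$ and all $y$ far enough from $x$. Given an eigenfunction with energy in $I$, we choose $x$ such that $\sigma_x\ne0$. Then $\|\sigma_y\|\le e^{-\nu|x-y|}\|\sigma\|$ for large $|y|$, and \eqref{pointwise} gives the exponential decay.\qed

\section{Positive energies}\label{S5}
From now on, $x=(x_1,x_2)$ and $y=(y_1,y_2)$ denote points of $\R^2$, and $\langle x\rangle=(1+|x|^2)^{1/2}$.

\subsection{Waves which do not radiate}
The following lemma adapts the argument of \cite{BFHT} to solutions which need not be square integrable.

\begin{lemma}\label{rellich}
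Let $k>0$, and let $z_j\to k^2$ with $\Im z_j>0$. Let $u_j\in L^2(\R^2)$ satisfy $(-\Delta-z_j)u_j=\sigma_j$, where the $\sigma_j$ are measures supported in the sector $\{|y_2|\le Ly_1\}$. Assume that
\[\sup_j\int\langle y\rangle^{-2}\dx|\sigma_j|<+\infty,\qquad\Im z_j\,\|u_j\|^2\to0,\qquad u_j\to u\ \text{ in }\mathcal S'(\R^2).\]
Then $u$ vanishes on a nonempty open subset of $\{x_1<0\}$.
\end{lemma}
\begin{proof}
Let $p_j(\xi)=\sqrt{\xi^2-z_j}$, with $\Re p_j>0$. The function $u_j$ is the convolution of $\sigma_j$ with the free resolvent kernel. For $x_1<0$, its Fourier transform with respect to $x_2$ is thus
\[\hat u_j(x_1,\xi)=\frac{e^{p_jx_1}}{2p_j}M_j(\xi),\qquad M_j(\xi)=\int e^{-i\xi y_2-p_jy_1}\dx\sigma_j(y).\]
For real $\xi$ we have $\Im z_j=2\Re p_j|\Im p_j|$, so that
\[\Im z_j\int_{x_1<0}|u_j|^2\dx x=\frac1{8\pi}\int_\R\frac{|\Im p_j|}{|p_j|^2}|M_j|^2\dx\xi.\]
Hence $M_j\to0$ in $L^2_{\mathsf{loc}}(-k,k)$.

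Let us show that $M_j\to0$ on $(k,+\infty)$ as well. When $\Re\xi>0$ and $\Im\xi\le0$,
\[2\Re p_j|\Im p_j|=2\Re\xi\,|\Im\xi|+\Im z_j.\]
Moreover, $|p_j|$ is small if $\xi$ is close to $k$ and $j$ is large. So there is a half-disc $\mathbb D_-=\{|\xi-k|<\delta,\ \Im\xi<0\}$ on which, for large $j$, we have $\Re p_j\ge(L+1)|\Im\xi|+\Im z_j$. There, the exponential in $M_j$ is bounded on the sector by $e^{-(|\Im\xi|+\Im z_j)y_1}$. It follows that $M_j$ is holomorphic in $\mathbb D_-$, continuous up to its boundary, and that $|M_j|\le C|\Im\xi|^{-2}$. Each point of $(k,+\infty)$ has a complex neighborhood in which $\Re p_j-L|\Im\xi|$ is bounded below by a positive constant for large $j$. In this neighborhood the $M_j$ are holomorphic and uniformly bounded. Together with $\mathbb D_-$, these neighborhoods form a connected open set $\mathcal O$.

Take an open triangle $\mathcal T\subset\mathbb D_-$ with base $[\xi_1,\xi_2]\subset(k-\delta,k)$. The functions $N_j=(\xi-\xi_1)^2(\xi-\xi_2)^2M_j$ are uniformly bounded on the two other sides, and they tend to $0$ in $L^2$ on the base. On the base, the harmonic measure $\omega$ of a point $\xi\in\mathcal T$ is dominated by the Poisson kernel of the lower half-plane. By subharmonicity and Jensen's inequality, with $\omega_0=\omega([\xi_1,\xi_2])>0$,
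\[\log|N_j(\xi)|\le C+\omega_0\log\Big(\frac1{\omega_0}\int_{\xi_1}^{\xi_2}|N_j|\dx\omega\Big)\to-\infty.\]
By Vitali's theorem, $M_j\to0$ locally uniformly in $\mathcal O$. The half-line $(-\infty,-k)$ is treated by symmetry.

In $\{x_1<0\}$, the tempered distribution $\hat u$ is therefore supported on the lines $\xi=\pm k$. As it has finite order, $(\partial_2^2+k^2)^Nu=0$ in this half-plane for some $N$. Since $(\Delta+k^2)u=0$ there, we get $\partial_1^{2N}u=0$. The assumptions remain true, with a larger $L$, after a small rotation of the axes. On the intersection of the two half-planes, $u$ is thus annihilated by powers of two independent directional derivatives, and so it is a polynomial. The only polynomial solution of $(\Delta+k^2)u=0$ is zero.
\end{proof}

\subsection{Proof of Theorem~\ref{ac}}
Weyl sequences supported far from the sector show that the spectrum contains $[0,+\infty)$. Let $\varphi\in\mathcal C_0^\infty(\R^2)$ be a unit vector and let $\mu_\varphi$ be its spectral measure. We must show that $\mu_\varphi$ has no singular part in $(0,+\infty)$. After a rigid motion, $X(\R)$ and the support of $\varphi$ lie in a sector $\{|y_2|\le Ly_1\}$. Let $\Pi$ be the orthogonal projection onto $\varphi$. For $\Im z>0$, set
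\[m(z)=\langle\varphi,(H-z)^{-1}\varphi\rangle,\qquad u(z)=(H-i\Pi-z)^{-1}\varphi=\frac{(H-z)^{-1}\varphi}{1-im(z)}.\]

We first prove a version of Poltoratski's inequality \cite{Po}:
\begin{equation}\label{polt}
\int_\R|\langle u(E+i\eps),v\rangle|^2\dx\mu_\varphi(E)\le4\|v\|^2,\qquad v\in L^2(\R^2),\ \eps>0.
\end{equation}
The operators $Z_T=e^{-iT(H-i\Pi)}$, $T\ge0$, are contractions, and $u(z)=i\int_0^\infty e^{izT}Z_T\varphi\dx T$. By the spectral theorem, the left-hand side of \eqref{polt} is the squared norm of
\[\int_0^\infty e^{-\eps T}e^{-iTH}\Pi Z_T^*v\dx T=v-\eps\int_0^\infty e^{-\eps T}e^{-iTH}Z_T^*v\dx T.\]
Here we have used $\partial_T(e^{-iTH}Z_T^*v)=-e^{-iTH}\Pi Z_T^*v$. This proves \eqref{polt}.

By \eqref{HSloc}, the operators $\langle x\rangle^{-2}(H+k_0^2)^{-1}$ and $\langle s\rangle^{-1}\tau(H+k_0^2)^{-1}$ are Hilbert--Schmidt. For either of them, say $B$, summing \eqref{polt} over an orthonormal basis gives $\int\|Bu(E+i\eps)\|^2\dx\mu_\varphi\le4\|B\|_\HS^2$. Moreover, $|1-im|\ge1+\Im m$ and
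\[(H+k_0^2)u(z)=(z+k_0^2)u(z)+\frac\varphi{1-im(z)}.\]
By Fatou's lemma, for $\mu_\varphi$-almost every $E$ there is a sequence $z_j=E+i\eps_j$, with $\eps_j\downarrow0$, such that $u_j=u(z_j)$ satisfies
\begin{equation}\label{weighted}
\sup_j\big(\|\langle x\rangle^{-2}u_j\|+\|\langle s\rangle^{-1}\tau u_j\|\big)<+\infty.
\end{equation}

Suppose that $\mu_\varphi$ has a singular part in $(0,+\infty)$. By the theorem of de la Vall\'ee Poussin, we can choose $E>0$ such that \eqref{weighted} holds and $\Im m(z_j)\to+\infty$. Then
\[\eps_j\|u_j\|^2=\frac{\Im m(z_j)}{|1-im(z_j)|^2}\to0,\qquad\langle\varphi,u_j\rangle=\frac{m(z_j)}{1-im(z_j)}\to i.\]
By \eqref{weighted} and \eqref{bilip}, the measures
\[\sigma_j=(-\Delta-z_j)u_j=\tau^*\beta\tau u_j+\frac\varphi{1-im(z_j)}\]
satisfy the assumption of Lemma~\ref{rellich}. They are bounded in $H^{-1}_{\mathsf{loc}}$, so $(u_j)$ is bounded in $H^1_{\mathsf{loc}}$. A subsequence converges weakly in $H^1_{\mathsf{loc}}$ and in $\mathcal S'$ to a function $u$ such that
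\[(-\Delta-E)u=\tau^*\beta\tau u,\qquad\langle\varphi,u\rangle=i.\]
This function is real analytic outside the curve. It is continuous everywhere, because the logarithmic potential of a square integrable density on a bounded piece of the curve is continuous. By Lemma~\ref{rellich}, $u$ vanishes on one component of $\R^2\setminus X(\R)$. By Jordan's theorem, the boundary of this component is the whole curve, so $\tau u=0$. Then $(\Delta+E)u=0$ in $\R^2$, and $u=0$ by analyticity. This contradicts $\langle\varphi,u\rangle=i$.\qed

\subsection{Proof of Theorem~\ref{edge}}
In both models the curve stays within a bounded distance of $\Sigma_\theta$, so it lies in a sector of opening $2\theta<\pi$. In view of Theorems~\ref{loc} and~\ref{ac}, it only remains to find an interval $[E_0,0)$ in the spectrum.

Fix $t$ in the support of $\rho$. Let $H^{\mathsf{per}}$ be the operator of the same model with $\theta=\frac\pi2$ and $t_n=t$ for all $n$. Its coupling function is the constant $\beta=1/a(t)$. In Model C, its spectrum is $[-t^2/4,+\infty)$.

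In Model S, the curve is a $1$-periodic graph over the $x_2$-axis. Let $e(q)$ be the bottom of the spectrum of the Floquet fiber with quasi-momentum $q$. The function $e$ is continuous, and its values belong to the spectrum of $H^{\mathsf{per}}$. The test function $e^{-\eps|x_1|}$, with $\eps$ small, shows that $e(0)<0$. In the variable $x_1$, a $\delta$-well of strength $\beta$ is bounded below by $-\beta^2/4$. In the variable $x_2$, antiperiodic functions satisfy $\|\partial_2\psi\|\ge\pi\|\psi\|$. Since $\beta\le1$ by our choice of $c_0$, we get $e(\pi)\ge\pi^2-\beta^2/4>0$.

In both models, the spectrum of $H^{\mathsf{per}}$ therefore contains an interval $[E_0,0)$. For $E$ in this interval, the self-adjoint operator $A^{\mathsf{per}}_\Z(E)$ has approximate null vectors supported in finitely many cells. Almost surely, one arm of $\Sigma_\theta$ carries arbitrarily long runs of cells on which the $t_n$ are arbitrarily close to $t$. We translate the approximate null vectors to the middle of such runs. The blocks $K_{mn}$ are uniformly continuous in $(t_m,t_n)$ and decay exponentially, so we obtain approximate null vectors of $A_\Z(E)$. Thus $E$ belongs to the spectrum of $H$.\qed

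\end{document}
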